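\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\TV}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{A Short Proof of the Existence of Loewner Traces\\ for Finite Variation Drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shekhar, Tran and Wang proved that a Loewner chain has a simple trace when its driver has finite variation and satisfies a slow point condition. We give a short proof which uses only the forward Loewner equation: the swallowing time is a continuous bijection from the final hull onto the time interval, and the trace is its inverse. The same argument gives the continuous dependence of the trace on the driver. With some additional work, it also raises the constant in the slow point condition from $2$ to the sharp value $4$.
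\end{abstract}

\section{Introduction and Results}

Loewner's differential equation \cite{Loewner} turns a continuous real function into a growing family of planar compact sets. Whether these sets are drawn by a curve is a basic question, both for Schramm-Loewner evolutions and for deterministic drivers. The purpose of this article is to give a simple answer for the drivers of finite variation studied in \cite{STW}.

We begin with the chordal setting in the upper half plane $\HH$. Let $C_0[0,T]$ be the space of continuous functions $U:[0,T]\to\mathbb{R}$ with $U_0=0$. Given a \textit{driver} $U\in C_0[0,T]$ and $z\in\overline{\HH}\setminus\{0\}$, consider the maximal solution of
\begin{equation}\label{LDE}
\dot g_s(z)=\frac{2}{g_s(z)-U_s},\qquad g_0(z)=z.
\end{equation}
If it exists on all of $[0,T]$, put $\tau(z)=\infty$. Otherwise it exists on an interval $[0,\tau(z))$ with $0<\tau(z)\le T$. We also put $\tau(0)=0$, and call $\tau$ the \textit{swallowing time}. The \textit{Loewner chain} driven by $U$ consists of the hulls
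\[K_t:=\{z\in\overline{\HH}:\tau(z)\le t\},\qquad t\in[0,T].\]
A continuous curve $\gamma:[0,T]\to\overline{\HH}$ with $\gamma_0=0$ is a \textit{trace} of the chain if $\HH\setminus K_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for every $t$.

From Loewner theory we need only three facts. They belong to the construction of the chain and hold for every continuous driver; see \cite[Section 4.1]{Lawler}.
\begin{itemize}
\item[(F1)] If $0<\tau(z)\le T$, then $g_s(z)-U_s\to0$ as $s\uparrow\tau(z)$.
\item[(F2)] $K_t$ is compact, and $g_t$ is continuous and injective on $\overline{\HH}\setminus K_t$.
\item[(F3)] $g_t$ maps $\HH\setminus K_t$ conformally onto $\HH$, and $K_t$ has half-plane capacity $2t$. In particular, $K_s\ne K_t$ for $s<t$.
\end{itemize}

Not every driver generates a trace. Marshall-Rohde \cite{MR} and Lind \cite{Lind} proved that a simple trace exists when the $1/2$-H\"older norm of $U$ is less than $4$, and Rohde-Tran-Zinsmeister \cite{RTZ} found an elementary proof of this by derivative estimates. Drivers of finite energy were studied by Friz-Shekhar \cite{FS}. Shekhar-Tran-Wang \cite{STW} introduced a condition of a different kind, which is one-sided and asks for no uniformity in time. Write $V(s,t):=\TV{U}_{[s,t]}$ for the total variation of $U$ on $[s,t]$. Their condition is
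\[\mbox{(C1):}\qquad \limsup_{s\uparrow t}\frac{V(s,t)}{\sqrt{t-s}}<2\quad\mbox{for every }t\in(0,T].\]
As in \cite{STW}, let $BV_{LR}[0,T]$ be the set of $U\in C_0[0,T]$ which have finite total variation and satisfy (C1). Such drivers need not be $1/2$-H\"older. The main theorem of \cite{STW} is the following.

\begin{theorem}[{\cite[Theorem 1.1]{STW}}]\label{main}
Let $U\in BV_{LR}[0,T]$. Then there is a simple curve $\gamma$ with $\gamma_0=0$ and $\gamma(0,T]\subset\HH$ such that $K_t=\gamma[0,t]$ for all $t\in[0,T]$. In particular, the chain driven by $U$ has the simple trace $\gamma$.
\end{theorem}

The proof in \cite{STW} verifies the criterion of Rohde-Schramm \cite{RS}, which asks that the limit of $g_t^{-1}(U_t+iy)$ as $y\to0+$ exist and be continuous in $t$. For this, the reverse equation is solved from its singular point by means of branch square roots and the Arzel\`a-Ascoli theorem. Uniqueness of that solution comes from a power-law estimate, continuity in $t$ from a second compactness argument with weak convergence of Stieltjes measures, and simpleness from restarting the chain.

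Our proof needs none of these steps. We show that $\tau:K_T\to[0,T]$ is a continuous bijection and take $\gamma=\tau^{-1}$. Just before $z$ is swallowed, $g_s(z)-U_s$ lies in the sector $\{|x|<y\}$. Two solutions in this sector move away from each other, so they cannot be swallowed together, and $\tau$ is injective. The inequality which gives the sector also gives the continuity of $\tau$. Surjectivity then follows because the hulls grow strictly.

The argument for the continuity of $\tau$ allows the driver to vary as well.

\begin{theorem}\label{continuity}
Let $U^n,U\in BV_{LR}[0,T]$ have traces $\gamma^n,\gamma$. If $\|U^n-U\|_\infty\to0$ and $\sup_n\TV{U^n}_{[0,T]}<\infty$, then $\|\gamma^n-\gamma\|_\infty\to0$. In particular, $U\mapsto\gamma$ is continuous from the total variation metric on $BV_{LR}[0,T]$ to the uniform metric.
\end{theorem}

This contains \cite[Theorem 1.2 and Proposition 3.1]{STW}, and removes the equicontinuity assumption on the variations made in the latter. We do not revisit the differentiability of the trace, which is proved in \cite{STW} under a stronger hypothesis. Finally, an analogy with SLE led to the suggestion in \cite{STW} that the constant $2$ in (C1) is optimal. Our method shows that the optimal constant is $4$.

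\begin{theorem}\label{four}
Theorem \ref{main} remains true if the constant $2$ in \textup{(C1)} is replaced by $4$. It is false for every larger constant.
\end{theorem}

We record what is borrowed, and the closest related work.
\begin{itemize}
\item Lemma \ref{sector} below is not new in substance, although we prove it in full. Its first bound appears for the reverse flow in \cite{RTZ}, and its second is a forward version of the computation that opens the proof of \cite[Lemma 2.5]{STW}. The linear equation for the difference of two solutions is standard, and is used in \cite[Proposition 2.6]{STW}. The simplification lies in noticing that its coefficient has a sign, and in studying $\tau$ instead of $\gamma$.

\item Zhang-Zinsmeister \cite{ZZ} also analyse solutions swallowed at a given time. They show, among other things, that a trace is simple if $\limsup_{s\uparrow t}|U_t-U_s|/\sqrt{t-s}<4$ for all $t$. The existence of the trace is a hypothesis of that result.

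\item Peltola-Schreuder \cite{PS} prove that a chain is generated by a possibly discontinuous function exactly when at most one boundary point in $\HH$ is added at each time. Margarint-Shekhar-Yuan \cite{MSY} develop the singular reverse equation for semimartingale drivers. We use neither result.
\end{itemize}

Section \ref{sec-main} contains the entire proof of Theorem \ref{main}. Theorems \ref{continuity} and \ref{four} are proved in Sections \ref{sec-cont} and \ref{sec-four}.

\section{Proof of Theorem \ref{main}}\label{sec-main}

For $z\in\overline{\HH}\setminus\{0\}$, write $Z_s=X_s+iY_s:=g_s(z)-U_s$. We write $Z_s(z)$ and $Y_s(z)$ when the starting point matters. For $s<\tau(z)$, equation \eqref{LDE} reads
\begin{equation}\label{XY}
\frac{d}{ds}(X_s+U_s)=\frac{2X_s}{|Z_s|^2},\qquad \frac{d}{ds}Y_s=-\frac{2Y_s}{|Z_s|^2}.
\end{equation}
Thus $Y$ is non-negative and non-increasing. If $\tau(z)\le T$, we extend $Z$ continuously by $Z_{\tau(z)}=0$, using (F1).

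\subsection{Solutions swallowed at a given time}

For $U\in C_0[0,T]$ of finite variation and $0\le s\le t\le T$, set
\[m(s,t):=4(t-s)-V(s,t)^2.\]
Since $U$ is continuous, so are $V$ and $m$. The next lemma does not assume (C1).

\begin{lemma}\label{sector}
Let $U\in C_0[0,T]$ have finite variation, and let $\tau(z)=t\in(0,T]$. Then for $s\in[0,t]$,
\[|X_s|\le\max_{u\in[s,t]}|U_u-U_s|\le V(s,t)\qquad\mbox{and}\qquad Y_s^2-X_s^2\ge m(s,t).\]
\end{lemma}

\begin{proof}
Suppose $X_s>0$, and let $u\in(s,t]$ be the first zero of $X$ after $s$. By \eqref{XY}, $X+U$ increases on $[s,u]$, so $X_s\le U_u-U_s$. The case $X_s<0$ is symmetric, and the first bound follows.

On compact subintervals of $[0,t)$, the function $Z$ is continuous and of finite variation, and the chain rule gives $d(Z_r^2)=4\,dr-2Z_r\,dU_r$. Integrate from $s$ to $t'$, let $t'\uparrow t$ and take real parts. Since $Z_t=0$,
\begin{equation}\label{identity}
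Y_s^2-X_s^2=4(t-s)-2\int_s^tX_r\,dU_r.
\end{equation}
As $|dU_r|=-d_rV(r,t)$, the first bound gives $2\int_s^tX_r\,dU_r\le2\int_s^tV(r,t)\,|dU_r|=V(s,t)^2$.
\end{proof}

\subsection{The map $z\mapsto\tau(z)$ is a homeomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
By (C1), for each $t\in(0,T]$ there is $s_0\in[0,t)$ such that
\begin{equation}\label{positive}
m(s,t)>0\quad\mbox{for all }s\in[s_0,t).
\end{equation}

\textit{Step 1: $\tau$ is injective on $K_T$, and $K_T\setminus\{0\}\subset\HH$.}
Only $0$ has swallowing time $0$. Let $\tau(z)=\tau(w)=t\in(0,T]$, and put $Z_s=Z_s(z)$ and $W_s=Z_s(w)$. For $s\in[s_0,t)$, Lemma \ref{sector} and \eqref{positive} show that $Z_s$ and $W_s$ have arguments in $(\pi/4,3\pi/4)$. Hence $\Im z\ge Y_s>0$ and $\Re(Z_sW_s)<0$. By \eqref{LDE}, the derivative of $Z_s-W_s=g_s(z)-g_s(w)$ is $-2(Z_s-W_s)/(Z_sW_s)$, so
\begin{equation}\label{repel}
\frac{d}{ds}|Z_s-W_s|^2=-4\,|Z_s-W_s|^2\,\Re\frac{1}{Z_sW_s}.
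\end{equation}
Thus $|Z_s-W_s|$ is non-decreasing on $[s_0,t)$. It tends to $0$ as $s\uparrow t$, so $g_{s_0}(z)=g_{s_0}(w)$, and $z=w$ by (F2).

\medskip
\textit{Step 2: $\tau$ is continuous on $K_T$.}
Since $[0,T]$ is compact, it suffices to show that $\tau(z)=t$ whenever $z_n\to z$ in $K_T$ and $t_n:=\tau(z_n)\to t$. The hulls are closed, so $\tau(z)\le t$. Suppose $\tau(z)<t$, and use \eqref{positive} to pick $s\in(\tau(z),t)$ with $m(s,t)>0$. For large $n$ we have $t_n>s$, and Lemma \ref{sector} gives $Y_s(z_n)^2\ge m(s,t_n)\to m(s,t)$. Therefore
\begin{equation}\label{height}
h:=\liminf_{n\to\infty}Y_s(z_n)>0.
\end{equation}
Now $Y_r(z_n)\ge Y_s(z_n)$ for $r\le s$. Taking $r=0$ gives $\Im z\ge h$, so $\tau(z)>0$. Taking any $r<\tau(z)$ and using the continuity of $g_r$ gives $Y_r(z)\ge h$. This contradicts (F1).

\medskip
\textit{Step 3: conclusion.}
The set $\tau(K_T)$ is compact by Step 2 and dense in $[0,T]$ by (F3), so it equals $[0,T]$. Thus $\tau$ is a continuous bijection from the compact set $K_T$ onto $[0,T]$, and its inverse $\gamma$ is a simple continuous curve. We have $\gamma_0=0$, $\gamma(0,T]\subset\HH$ by Step 1, and $K_t=\gamma[0,t]$ by the definition of $K_t$. Since $\HH\setminus K_t$ is connected and unbounded, $\gamma$ is a trace.
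\end{proof}

\begin{remark}
In Step 2, Lemma \ref{sector} is applied at the times $t_n$, but \textup{(C1)} is used only at their limit $t$. This is why no uniformity in \textup{(C1)} is needed.
\end{remark}

\section{Proof of Theorem \ref{continuity}}\label{sec-cont}

We will repeat Step 2 with a varying driver. In order to integrate by parts in \eqref{identity}, we first bound the length of a swallowed solution.

\begin{lemma}\label{length}
In the setting of Lemma \ref{sector}, for $s\in[0,t]$,
\[Y_s\le2\sqrt{t-s}\qquad\mbox{and}\qquad |Z_s|+\int_s^t\frac{2\,dr}{|Z_r|}\le V(s,t)+2Y_s.\]
\end{lemma}

\begin{proof}
By \eqref{XY}, the derivative of $Y^2$ is at least $-4$. Since $Y_t=0$, this gives the first bound. Integrating the equation for $Y$ gives
\[Y_s+\int_s^t\frac{2Y_r}{|Z_r|^2}\,dr=2Y_s.\]
Let $u<v$ be the endpoints of a component of $\{r\in[s,t]:X_r\neq0\}$. Then $X_v=0$ and $X$ has constant sign on $(u,v)$, so \eqref{XY} gives $|X_u|+\int_u^v2|X_r||Z_r|^{-2}dr=|U_v-U_u|$. Summing over the components, we obtain
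\[|X_s|+\int_s^t\frac{2|X_r|}{|Z_r|^2}\,dr\le V(s,t).\]
Add the two displays and use $|Z|\le|X|+Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
The symbols $\tau$, $V$, $m$ and $Z$ refer to the limiting driver $U$. Since $\gamma$ is continuous, it suffices to show that $z_n:=\gamma^n_{t_n}\to\gamma_t$ whenever $t_n\to t$. Let $g^n$ be the flow driven by $U^n$, and put
\[Z^n_r=X^n_r+iY^n_r:=g^n_r(z_n)-U^n_r\quad\mbox{for }r<t_n,\qquad Z^n_{t_n}:=0.\]
By Lemma \ref{length} and \eqref{LDE}, both $|z_n|$ and $\TV{Z^n}_{[0,t_n]}$ are at most $M:=2\sup_k\TV{U^k}_{[0,T]}+4\sqrt T$. We may therefore assume that $z_n\to z\in\overline{\HH}$, and must prove that $\tau(z)=t$.

Solutions of \eqref{LDE} depend continuously on the starting point and on the driver, by Gronwall's inequality. Thus, for every $r\in[0,T]$ with $r<\tau(z)$, we have $r<t_n$ for large $n$, and $Z^n_r\to Z_r(z)$. In particular, $\tau(z)\le t$.

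Suppose $\tau(z)<t$, and pick $s\in(\tau(z),t)$ with $m(s,t)>0$. Let $\varepsilon_n=\|U^n-U\|_\infty$ and take $n$ so large that $t_n>s$. The first bound of Lemma \ref{sector}, applied to $U^n$, gives $|X^n_r|\le V(r,t_n)+2\varepsilon_n$. This and an integration by parts yield, respectively,
\[2\int_s^{t_n}X^n_r\,dU_r\le V(s,t_n)^2+4\varepsilon_nV(0,T),\qquad
\left|\int_s^{t_n}X^n_r\,d(U^n-U)_r\right|\le2M\varepsilon_n.\]
By \eqref{identity} for $U^n$, we get $\liminf_n(Y^n_s)^2\ge m(s,t)$. As in Step 2, the monotonicity of $Y^n$ now shows that $z\in\HH$ and that $Y_r(z)\ge\sqrt{m(s,t)}$ for all $r<\tau(z)$. This contradicts (F1).
\end{proof}

\section{Proof of Theorem \ref{four}}\label{sec-four}

Section \ref{sec-main} used (C1) only in Step 1 and to obtain \eqref{height}. We recover both under the weaker hypothesis from the following lower bound.

\begin{lemma}\label{lower}
For each $a\in(0,4)$ there are $\eta\in(0,1)$ and $c>0$ with the following property. In the setting of Lemma \ref{sector}, let $s\in[0,t)$ and $s':=t-\eta(t-s)$. If $V(r,t)\le a\sqrt{t-r}$ for all $r\in[s,s']$, then $Y_s\ge c\sqrt{t-s}$.
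\end{lemma}

\begin{proof}
Fix $b\in(a,4)$ and put $p=8/b^2>1/2$. Define $\eta$ by $\eta^{1/2-p}=8$, and let $c=(b-a)\sqrt\eta/2$. Suppose that $Y_s<c\sqrt{t-s}$. Since $Y$ is non-increasing,
\[V(r,t)+2Y_r\le b\sqrt{t-r}\qquad\mbox{for }r\in[s,s'].\]
Put $I_r=\int_r^t2|Z_u|^{-1}du$. On $[s,s']$, Lemma \ref{length} gives $|Z_r|+I_r\le b\sqrt{t-r}$. Hence $|Z_r|I_r\le b^2(t-r)/4$, and
\[-\frac{d}{dr}\log I_r=\frac{2}{|Z_r|I_r}\ge\frac{p}{t-r}.\]
Integrating, we find $I_s\ge\eta^{-p}I_{s'}$. For $u\in[s',t)$, Lemma \ref{length} also gives $|Z_u|\le V(s',t)+2Y_{s'}\le b\sqrt{t-s'}$, so $I_{s'}\ge(2/b)\sqrt{t-s'}$. Altogether,
\[b\sqrt{t-s}\ge I_s\ge\frac2b\,\eta^{1/2-p}\sqrt{t-s}=\frac{16}{b}\sqrt{t-s},\]
which contradicts $b<4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Fix $t\in(0,T]$. Choose $0<a'<a<4$ and $s_0\in[0,t)$ such that $V(r,t)\le a'\sqrt{t-r}$ for $r\in[s_0,t]$. Let $\eta$ and $c$ be given by Lemma \ref{lower} for this $a$.

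For Step 1, let $\tau(z)=\tau(w)=t$, with $Z$ and $W$ as before. By Lemmas \ref{sector}, \ref{length} and \ref{lower},
\[c\sqrt{t-s}\le\Im Z_s\le|Z_s|\le6\sqrt{t-s}\qquad\mbox{for }s\in[s_0,t),\]
and the same holds for $W$. Thus $z,w\in\HH$, and $Q_s:=|Z_s-W_s|^2/(\Im Z_s\,\Im W_s)$ is bounded on $[s_0,t)$. If $z\ne w$, then $Q_s>0$, and \eqref{XY} and \eqref{repel} give a differential form of the Schwarz-Pick lemma:
\[\frac{d}{ds}\log Q_s=\frac{2}{|Z_s|^2}+\frac{2}{|W_s|^2}-4\Re\frac1{Z_sW_s}
=2\left|\frac1{Z_s}-\frac1{\overline{W_s}}\right|^2.\]
The points $1/Z_s$ and $1/\overline{W_s}$ lie on opposite sides of the real axis. The right hand side is therefore at least $2(\Im Z_s)^2/|Z_s|^4\ge2c^2/(6^4(t-s))$. This forces $Q_s\to\infty$ as $s\uparrow t$, a contradiction. Hence $z=w$.

For \eqref{height}, let $t_n=\tau(z_n)\to t$ and fix any $s\in[s_0,t)$. For large $n$ and $r\in[s,t_n-\eta(t_n-s)]$, we have $r<t$ and $t_n-r\ge\eta(t-s)/2$. By the uniform continuity of $V$, for large $n$ and all such $r$,
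\[V(r,t_n)\le a'\sqrt{t_n-r}+o(1)\le a\sqrt{t_n-r}.\]
Lemma \ref{lower} then gives $Y_s(z_n)\ge c\sqrt{t_n-s}$. So \eqref{height} holds for every $s\in[s_0,t)$, and the rest of Steps 2 and 3 applies unchanged.

For sharpness, take the classical example $U_t=4-4\sqrt{1-t}$ on $[0,1]$; see \cite{KNK,Lind}. The upper limit in (C1) is $0$ for $t<1$ and $4$ for $t=1$. The function $g_s(2)=4-2\sqrt{1-s}$ solves \eqref{LDE} and meets $U$ at time $1$. Thus $K_1$ contains the real point $2$, and the conclusion of Theorem \ref{main} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS} P.~K. Friz and A.~Shekhar. On the existence of SLE trace: finite energy drivers and non-constant $\kappa$. \textit{Probab. Theory Related Fields} 169 (2017), 353--376.

\bibitem{KNK} W.~Kager, B.~Nienhuis and L.~P. Kadanoff. Exact solutions for Loewner evolutions. \textit{J. Stat. Phys.} 115 (2004), 805--822.

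\bibitem{Lawler} G.~F. Lawler. \textit{Conformally Invariant Processes in the Plane}. Mathematical Surveys and Monographs 114, American Mathematical Society, 2005.

\bibitem{Lind} J.~R. Lind. A sharp condition for the Loewner equation to generate slits. \textit{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 143--158.

\bibitem{Loewner} K.~L\"owner. Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises. I. \textit{Math. Ann.} 89 (1923), 103--121.

\bibitem{MSY} V.~Margarint, A.~Shekhar and Y.~Yuan. On Loewner chains driven by semimartingales and complex Bessel-type SDEs. arXiv:2106.15429.

\bibitem{MR} D.~E. Marshall and S.~Rohde. The Loewner differential equation and slit mappings. \textit{J. Amer. Math. Soc.} 18 (2005), 763--778.

\bibitem{PS} E.~Peltola and A.~Schreuder. On the geometry of locally growing Loewner chains. arXiv:2607.01142.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \textit{Ann. of Math.} 161 (2005), 883--924.

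\bibitem{RTZ} S.~Rohde, H.~Tran and M.~Zinsmeister. The Loewner equation and Lipschitz graphs. \textit{Rev. Mat. Iberoam.} 34 (2018), 937--948.

\bibitem{STW} A.~Shekhar, H.~Tran and Y.~Wang. Remarks on Loewner chains driven by finite variation functions. \textit{Ann. Acad. Sci. Fenn. Math.} 44 (2019), 311--327. arXiv:1710.07302.

\bibitem{ZZ} H.~Zhang and M.~Zinsmeister. Local analysis of Loewner equation. arXiv:1804.03410.

\end{thebibliography}

\end{document}
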